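\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, mathrsfs, a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\scal}[2]{\left\langle #1 | #2 \right\rangle}
\newcommand{\dr}{\frac{dr}{r}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
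\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Uniformization of Curved Noncommutative Two-Tori]{Uniformization and Extremal Determinants on Curved Noncommutative Two-Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Connes and Moscovici proved that the flat metric of a noncommutative two-torus maximizes the determinant of the Laplacian among its conformal deformations of given volume. We take up the uniformization problem for conformal classes in which no flat metric is given in advance. For every irrational $\theta$, we show that any diagonal Riemannian metric on $\T^2_\theta$, with any density, is conformal to a smooth metric of constant scalar curvature which maximizes the determinant. The curvature is zero if the density is the spectral Riemannian density. The coefficients of the metric need not commute and need not be close to constants. The proof rests on a closed formula for the scalar curvature, a Polyakov formula, and a priori estimates along the spectral levels of the conformal factor. We also show that two features of the classical theory are lost. A diagonal conformal class may contain non-isospectral metrics of zero curvature and equal volume. On a non-diagonal conformal class the determinant may be unbounded from above.
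\end{abstract}
\maketitle

\section{Introduction}
The noncommutative two-torus $\T^2_\theta$ is described by the $C^*$-algebra generated by two unitaries such that
\begin{equation*}
 U_2U_1=e^{2i\pi\theta}U_1U_2 .
\end{equation*}
We always assume that $\theta$ is irrational. The study of curvature on this space began with Connes-Tretkoff~\cite{CT}, Connes-Moscovici~\cite{CM} and Fathizadeh-Khalkhali~\cite{FK}, who dealt with conformal deformations of flat metrics. Ha-Ponge~\cite{HP} then attached a Laplace-Beltrami operator $\Delta_{g,\nu}$ to every Riemannian metric $g$ and every smooth density $\nu$.

At leading order the spectrum of $\Delta_{g,\nu}$ sees a volume form, the spectral Riemannian density $\tilde\nu(g)$. This is the subject of~\cite{Po20} and of the article of McDonald-Ponge~\cite{MP}, whose setting we adopt (see~\cite{LZ, MXZ, Po26} for subsequent work on Weyl's laws). The next term of the heat expansion defines a scalar curvature (see~\cite{Po20, SZ}). It has been computed for several families of metrics that are not conformally flat (see, e.g., \cite{DS, GK}), and a Gauss-Bonnet theorem is announced for a sequel to~\cite{LP2}.

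Once curvature is available, the basic global question is uniformization: does a conformal class contain a metric of constant curvature? For ordinary surfaces Osgood-Phillips-Sarnak~\cite{OPS} obtained that metric as the unique maximizer of the determinant of the Laplacian at fixed area. Connes-Moscovici~\cite{CM} proved the corresponding extremal property on $\T^2_\theta$ for the conformal class of a flat metric, and Lesch-Moscovici~\cite{LM} extended it to Heisenberg modules. In those results the extremal metric is known from the outset. As far as we know, there is no existence theorem for conformal classes far from the flat ones. This paper provides one.

\subsection*{The uniformization theorem}
As in~\cite{CM, CT}, a conformal change modifies the volume form and keeps the Dirichlet form. Thus, two pairs $(g,\nu)$ are conformal if they have the same matrix $\nu^{1/2}g^{-1}\nu^{1/2}$. We consider diagonal metrics,
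\begin{equation*}
 g=\begin{pmatrix} g_1&0\\ 0& g_2\end{pmatrix},
\end{equation*}
where $g_1$ and $g_2$ are arbitrary positive invertible elements of $C^\infty(\T^2_\theta)$. These metrics are singled out in~\cite{MP}, where $\tilde\nu(g)$ is identified with the operator geometric mean $g_1\# g_2$.

Our main result is the following (Theorem~\ref{thm:main}). \emph{If $g$ is diagonal and $\nu$ is any density, then the determinant attains its maximum on the pairs that are conformal to $(g,\nu)$ and have the same volume. The maximizers are smooth and have constant scalar curvature.} The constant is zero if $\nu$ is a multiple of $\tilde\nu(g)$, and it is negative otherwise. No Diophantine condition on $\theta$ is required.

For $\theta=0$ the zero curvature equation is linear in the logarithm of the conformal factor. For irrational $\theta$ it is a quasilinear equation with critical growth in the gradient, and the unknown does not commute with the coefficients. The main difficulty is to bound the conformal factor and its inverse in operator norm.

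\subsection*{Curvature and Polyakov formulas}
Set $a_j=\nu^{1/2}g_j^{-1}\nu^{1/2}$ and $G=(\xi_1^2a_1+\xi_2^2a_2+\nu)^{-1}$. Up to a universal factor, the scalar curvature is (Proposition~\ref{prop:K})
\begin{equation*}
 K=\sum_{j=1,2}\int_{\R^2}\xi_j^2\,G\Big[2\partial_j\big(a_j\partial_j(G)a_j\big)+\partial_j(a_j)G\partial_j(a_j)\Big]G\,d\xi .
\end{equation*}
This is the gradient of a functional which is quadratic in $G$, and so we get a Polyakov formula for the determinant (Theorem~\ref{thm:Polyakov}). For $a_1=a_2=1$ that functional is the second-order term of Chan's derivative expansion~\cite{Ch}, and it is another expression of the functional of~\cite{CM}. In general its integrand has no sign. However, its $j$-th summand turns into a perfect square upon integration in $\xi_j$ (Lemma~\ref{lem:square}).

\subsection*{A priori estimates}
We analyze $\nu$ through its spectral levels $T_r=(1+r^{-2}\nu)^{-1}$, $r>0$. If the functional were not coercive, then some levels would converge to a non-trivial projection, as in the argument of Uhlenbeck-Yau~\cite{UY} for Hermitian-Einstein metrics. The perfect square forces this projection to be translation invariant, which is impossible (Proposition~\ref{prop:coercive}).

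We then test the curvature against the divergence of the symmetric logarithmic derivative of $\nu$. This controls two derivatives of all the levels at once, and hence bounds $\|\nu\|\|\nu^{-1}\|$ (Proposition~\ref{prop:second}). The critical terms are absorbed thanks to the irrationality of $\theta$ (Lemma~\ref{lem:Lady}).

\subsection*{Non-uniqueness and non-diagonal metrics}
The main theorem cannot be strengthened in the two ways that the classical theory suggests. First, there is a diagonal conformal class which contains a circle of maximizers, together with a further metric of zero curvature that is not a maximizer (Theorem~\ref{thm:nonunique}). Second, there is a non-diagonal metric $g$ such that the determinant is unbounded from above, at fixed volume, on the conformal class of $(g,\tilde\nu(g))$ (Theorem~\ref{thm:unbounded}). Therefore, the extremal theorem of Connes-Moscovici does not extend to all Riemannian metrics. We leave open whether every non-diagonal class contains a possibly non-extremal metric of constant curvature.

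\subsection*{Outline of the paper}
Section~\ref{sec:background} contains the background material. The curvature and Polyakov formulas are derived in Section~\ref{sec:Polyakov}, and the a priori estimates in Section~\ref{sec:estimates}. The uniformization theorem is proved in Section~\ref{sec:main}. The two counterexamples are given in Section~\ref{sec:examples}.

\section{Curved Noncommutative Two-Tori}\label{sec:background}
In this section, we fix notation and introduce conformal classes, scalar curvature and determinants. More background can be found in~\cite{HLP, HP, MP}.

\subsection{Notation}
We set $\cA=C^\infty(\T^2_\theta)$. The set of its positive invertible elements, called \emph{densities}, is denoted by $\cA^+$. We write $\tau$ for the normalized trace, $(\alpha_s)_{s\in\R^2}$ for the translation action and $\partial_1,\partial_2$ for its generators. Thus, $\partial_jU^k=ik_jU^k$, where $U^k=U_1^{k_1}U_2^{k_2}$. We set $\delta_j=-i\partial_j$ and $\Delta=-\partial_1^2-\partial_2^2$. Each operator $e^{-s\Delta}$ is an average of translations, and so it preserves inequalities of the form $m\leq x\leq M$ with $m,M\in\R$.

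The operator norm is denoted by $\|x\|$, the norm of $L_p=L_p(\T^2_\theta)$ by $\|x\|_p$, and the inner product of $L_2$ by $\scal{\cdot}{\cdot}$. We set
\begin{equation*}
 \|\nabla x\|_p^2=\|\partial_1x\|_p^2+\|\partial_2x\|_p^2,\qquad \|x\|_{m,p}=\sum_{|\beta|\leq m}\|\partial^\beta x\|_p .
\end{equation*}
The Sobolev space $W_2^m$ is the completion of $\cA$ for $\|\cdot\|_{m,2}$. The inclusions $W_2^1\subset L_4$ and $W_2^2\subset C(\T^2_\theta)$ are compact (see~\cite{HLP, XXY}). By the Leibniz rule and H\"older's inequality, $W_2^2$ is therefore a Banach algebra which is closed under inversion in $C(\T^2_\theta)$. Its positive invertible elements form an open subset $\sW^+$ of its selfadjoint part.

The geometric mean of positive invertible elements is $a\#b=a^{1/2}(a^{-1/2}ba^{-1/2})^{1/2}a^{1/2}$. It is the positive solution of $Za^{-1}Z=b$. It is symmetric and monotone in $a$ and $b$, and it commutes with inversion and with congruences $x\mapsto wxw^*$ (see~\cite{KA}).

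\subsection{A Ladyzhenskaya inequality}
On the Moyal plane $L_2$ is contained in $L_\infty$, a fact which McDonald~\cite{Mc} used for nonlinear equations. We need a weak remnant of this for $\T^2_\theta$. The argument is modeled on Gallagher's proof of the large sieve~\cite{Ga}.

\begin{lemma}\label{lem:Lady}
For every $\epsilon>0$ there is $C_\epsilon>0$ such that
\begin{equation*}
 \|x\|_4^2\leq \epsilon\|x\|_2\|\nabla x\|_2+C_\epsilon\|x\|_2^2\qquad \forall x\in\cA .
\end{equation*}
\end{lemma}
\begin{proof}
Suppose first that the Fourier support of $x$ lies in $[-N,N]^2$. Write $x=\sum_{|l|\leq N}f_l(U_1)U_2^l$, regard the $f_l$ as trigonometric polynomials on $\R/\Z$, and set $\rho=\sum|f_l|^2$. Then $\int\rho=\|x\|_2^2$ and $\int|\rho'|\leq 4\pi N\|x\|_2^2$. As $C(\T^2_\theta)$ is simple, we may compute $\|x\|$ in the representation on $\ell_2(\Z)$ given by $(xv)_m=\sum_lf_l(m\theta)v_{m+l}$. The Cauchy-Schwarz inequality yields
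\begin{equation*}
 \|x\|^2\leq\sup_n\sum_{|m-n|\leq N}\rho(m\theta)\leq \sup_n\sum_{|m-n|\leq N}\int_{|t-m\theta|\leq \frac1{2N}}\big(N\rho(t)+|\rho'(t)|\big)dt .
\end{equation*}
Given $Q\geq1$, for $N$ large we have $\dist(m\theta,\Z)>1/N$ whenever $0<m<Q$. Each $t$ then lies in at most $1+2N/Q$ of the above arcs. Thus, $\|x\|\leq\eta_NN\|x\|_2$ with $\eta_N\to0$.

For a general $x$, let $x_m$ be its part with frequencies $2^{m-1}<\max|k_j|\leq2^m$. We have
\begin{equation*}
 \|x_m\|_4\leq\|x_m\|^{\frac12}\|x_m\|_2^{\frac12}\leq(\eta_{2^m})^{\frac12}\,2^{\frac m2}\min\big(\|x\|_2,\,2^{1-m}\|\nabla x\|_2\big).
\end{equation*}
The sum over $m>m_0$ is at most $C\sup_{m>m_0}(\eta_{2^m}\|x\|_2\|\nabla x\|_2)^{1/2}$. The finitely many remaining frequencies contribute at most $C_{m_0}\|x\|_2$. Taking $m_0$ large gives the inequality.
\end{proof}

\subsection{Conformal classes}
A Riemannian metric is a positive invertible matrix $g\in M_2(\cA)$ such that $g$ and $g^{-1}=(g^{ij})$ have selfadjoint entries. Given $\nu\in\cA^+$, the Laplace-Beltrami operator of~\cite{HP} is
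\begin{equation*}
 \Delta_{g,\nu}=\nu^{-1}L,\qquad Lu:=\sum_{i,j}\delta_i\big(a^{ij}\delta_ju\big),\qquad a^{ij}:=\nu^{\frac12}g^{ij}\nu^{\frac12}.
\end{equation*}
Here elements of $\cA$ act by left multiplication. This operator is selfadjoint and non-negative for the inner product $\tau[v^*\nu u]$. It has compact resolvent and its kernel is $\C\cdot1$. The volume is $(2\pi)^2\tau[\nu]$.

\begin{definition}
Two pairs $(g,\nu)$ and $(g',\nu')$ are \emph{conformal} if they have the same matrix $a=(a^{ij})$. The conformal class is \emph{diagonal} if $a$ is diagonal, i.e., if $g$ is diagonal.
\end{definition}

Equivalently, $g'=wgw^*$ with $w=(\nu')^{1/2}\nu^{-1/2}$. For $\theta=0$ this is the usual notion, and the class $a^{ij}=\delta^{ij}$ is that of~\cite{CT}. A conformal class is parametrized by $\nu\in\cA^+$. Once it is fixed we write $\Delta_\nu$ for $\nu^{-1}L$.

The spectral Riemannian density of~\cite{MP, Po20} is
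\begin{equation*}
 \tilde\nu(g)=\frac1{2\pi}\int_{\bS^1}\Big(\sum\xi_i\xi_jg^{ij}\Big)^{-1}d\xi .
\end{equation*}
As $\tilde\nu(wgw^*)=w\tilde\nu(g)w^*$, the relation $\nu=\tilde\nu(g)$ holds throughout a conformal class as soon as it holds for one pair. If $g=\diag(g_1,g_2)$, then $\tilde\nu(g)=g_1\#g_2$ (see~\cite[\S5.3]{MP}).

\subsection{Scalar curvature and determinant}
Fix a conformal class. For $\xi\in\R^2$ and $y\in\cA$ set
\begin{equation*}
 p(\xi)=\sum\xi_i\xi_ja^{ij},\qquad G=\big(p(\xi)+\nu\big)^{-1},\qquad L^{(1)}y=\sum\xi_i\big(2a^{ij}\delta_jy+\delta_j(a^{ij})y\big).
\end{equation*}
We define
\begin{equation}\label{eq:Kdef}
 K(\nu)=\int_{\R^2}\Big\{GL^{(1)}\big(GL^{(1)}G\big)-GLG\Big\}d\xi\ \in\cA .
\end{equation}
The integrand is $O(|\xi|^{-4})$. The next statement is standard (compare~\cite{CM, LP1, SZ}; the second part goes back to Polyakov~\cite{Pol}). We include a proof in order to fix the normalizations.

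\begin{proposition}\label{prop:heat}
Let $\nu\in\cA^+$.
\begin{enumerate}
\item For every $y\in\cA$ there is $c(y)\in\C$ such that
\begin{equation*}
 \Tr\big[\nu^{-1}ye^{-t\Delta_\nu}\big]=c(y)t^{-1}+\tau[yK(\nu)]+O(t)\qquad\text{as } t\to0^+ .
\end{equation*}
In particular, the zeta function $\zeta(z)$ of the non-zero eigenvalues is regular at $z=0$, and $\zeta(0)+1=\tau[\nu K(\nu)]$.
\item Set $\log\det\Delta_\nu=-\zeta'(0)$. Along any smooth path of densities, we have
\begin{equation}\label{eq:vardet}
 \frac{d}{ds}\log\det\Delta_\nu=\frac{\tau[\dot\nu]}{\tau[\nu]}-\tau[\dot\nu K(\nu)] .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
We have $L(uU^k)=(L_ku)U^k$, where $L_\xi=p(\xi)+L^{(1)}+L$. For $\mu\notin[0,\infty)$ set $r_{-1}=0$, $r_0=(p(\xi)-\mu\nu)^{-1}$ and $r_m=-r_0(L^{(1)}r_{m-1}+Lr_{m-2})$. Then $r_m$ is homogeneous of degree $-2-m$ in $(\xi,\sqrt\mu)$, and has the parity of $m$ in $\xi$. Let $\Gamma$ be the boundary of the sector $|\arg(\mu+1)|<\pi/4$. For $\mu\in t^{-1}\Gamma$ and $t\leq1$ we have
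\begin{equation*}
 (L_\xi-\mu\nu)(r_0+\cdots+r_3)=1+O\big((|\xi|^2+|\mu|)^{-2}\big),\qquad \big\|(L-\mu\nu)^{-1}\big\|=O(|\mu|^{-1}).
\end{equation*}
We write $e^{-t\Delta_\nu}\nu^{-1}=\frac1{2i\pi}\int_{t^{-1}\Gamma}e^{-t\mu}(L-\mu\nu)^{-1}d\mu$, with the appropriate orientation, and compute the trace in the basis $(U^k)$. This gives
\begin{equation*}
 \Tr\big[ye^{-t\Delta_\nu}\nu^{-1}\big]=\sum_{m\leq3}t^{\frac m2}\sum_{k\in\Z^2}e_m(\sqrt t\,k)+O(t),\qquad e_m(\xi):=\frac1{2i\pi}\int_\Gamma e^{-\mu}\tau[yr_m]d\mu .
\end{equation*}
The $e_m$ are Schwartz functions, since the spectrum of $\nu^{-1}p(\xi)$ lies in $[c|\xi|^2,C|\xi|^2]$. By Poisson summation the inner sum is $t^{-1}\int e_m+O(t^\infty)$, and the integral vanishes for odd $m$. By homogeneity $\int r_2\,d\xi=-\mu^{-1}K(\nu)$, and so $\int e_2=\tau[yK(\nu)]$. This proves (1), locally uniformly in $\nu$ and $y$.

Set $\varphi(t)=\Tr[\nu^{-1}\dot\nu e^{-t\Delta_\nu}]$, so that $\varphi(\infty)=\tau[\dot\nu]/\tau[\nu]$. Duhamel's formula gives $\frac d{ds}\Tr e^{-t\Delta_\nu}=-t\varphi'(t)$. Thus,
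\begin{equation*}
 \frac{d}{ds}\zeta(z)=\frac{z}{\Gamma(z)}\int_0^\infty t^{z-1}\big(\varphi(t)-\varphi(\infty)\big)dt .
\end{equation*}
By (1) the derivative at $z=0$ of the right-hand side is $\tau[\dot\nu K(\nu)]-\varphi(\infty)$.
\end{proof}

For $\theta=0$ and the Riemannian density, $K(\nu)$ is $\pi/6$ times the scalar curvature. We drop this factor and call $K(\nu)$ the \emph{scalar curvature}. To say that it is constant means that the $t^0$-coefficient of $\Tr[xe^{-t\Delta_\nu}]$ is a multiple of the volume functional $x\mapsto\tau[x\nu]$. This condition does not depend on any ordering convention.

\section{Curvature and Polyakov Formulas}\label{sec:Polyakov}
From now until the end of Section~\ref{sec:main} we fix a diagonal conformal class $a=\diag(a_1,a_2)$ with $a_j\in\cA^+$. In this section, we compute the curvature and the determinant on that class.

\subsection{The curvature formula}
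For $j=1,2$ and selfadjoint $y\in W_2^2$ we set
\begin{gather*}
 E_j(y)=2\partial_j\big(a_j\partial_j(y)a_j\big)+\partial_j(a_j)\,y\,\partial_j(a_j),\\
 Q_j(y)=-\tfrac12\tau[yE_j(y)]=\tau\big[(a_j\partial_jy)^2\big]-\tfrac12\tau\big[(\partial_j(a_j)y)^2\big].
\end{gather*}
Note that $E_j$ is a symmetric linear operator.

\begin{proposition}[Curvature Formula]\label{prop:K}
For every $\nu\in\cA^+$, we have
\begin{equation}\label{eq:K}
 K(\nu)=\sum_{j=1,2}\int_{\R^2}\xi_j^2\,GE_j(G)G\,d\xi .
\end{equation}
\end{proposition}
\begin{proof}
We have $L^{(1)}=-i\sum\xi_j\ell_j$ with $\ell_j(y)=2a_j\partial_jy+\partial_j(a_j)y$. As $G$ is even in each $\xi_j$, the terms of~(\ref{eq:Kdef}) with a factor $\xi_1\xi_2$ integrate to zero. Thus, $K=K_1+K_2$, where, writing $a=a_j$ and $y'=\partial_jy$,
\begin{equation*}
 K_j=\int G(aG')'d\xi-\int\xi_j^2G\big\{4a(GaG')'+2a(Ga'G)'+2a'GaG'+a'Ga'G\big\}d\xi .
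\end{equation*}
As $\partial_{\xi_j}G=-2\xi_jGaG$, integrating by parts in $\xi_j$ turns the first integral into
\begin{equation*}
 \int\xi_j^2G\big\{2aG(aG')'+2\big(a(GaG)'\big)'\big\}d\xi .
\end{equation*}
By the Leibniz rule the last expression in braces is equal to
\begin{equation*}
 2(aG'a)'G+4a(GaG')'+2a(Ga'G)'+2a'GaG'+2a'Ga'G .
\end{equation*}
After subtraction we are left with $2(aG'a)'G+a'Ga'G=E_j(G)G$.
\end{proof}

We use~(\ref{eq:K}) to define $K(\nu)\in L_2$ for $\nu\in\sW^+$. The elements $(1+|\xi|^2)^{-1}(p(\xi)+\nu)$ range over a relatively compact subset of $\sW^+$. It follows that $(a_1,a_2,\nu)\mapsto K$ is a $C^\infty$-map from $(\sW^+)^3$ to $L_2$. It commutes with translations.

\subsection{A perfect square}
The quadratic forms $Q_j$ are in general indefinite. The source of positivity is the following identity.

\begin{lemma}\label{lem:square}
Let $V\in\cA^+$ and set $X=(a_j\#V)^{-1}$. Then
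\begin{equation*}
 \int_\R\eta^2Q_j\big((\eta^2a_j+V)^{-1}\big)d\eta=\frac\pi2B_j(X),\qquad B_j(X):=\scal{\Lambda^{-1}\partial_jX}{\partial_jX},
\end{equation*}
where $\Lambda$ is the positive invertible operator on $L_2$ given by $\Lambda y=a_j^{-1}yX+Xya_j^{-1}$.
\end{lemma}
\begin{proof}
With the same shorthand as above, set
\begin{equation*}
 z=\big(a^{-\frac12}Va^{-\frac12}\big)^{\frac12},\qquad v=a^{-\frac12}V'a^{-\frac12},\qquad \beta=a^{-\frac12}a'a^{-\frac12}.
\end{equation*}
Let $x$ and $y$ be the commuting operators of left and right multiplication by $z$ on $L_2$, and set $P=(\eta^2+x^2)(\eta^2+y^2)$. Then
\begin{equation*}
 Q_j\big((\eta^2a+V)^{-1}\big)=\big\|P^{-1}(v+\eta^2\beta)\big\|_2^2-\tfrac12\scal{P^{-1}\beta}{\beta}.
\end{equation*}
We have the elementary integrals
\begin{equation*}
 \int_\R\frac{\eta^2d\eta}{P^2}=\frac{\pi}{2xy(x+y)^3},\quad \int_\R\frac{\eta^4d\eta}{P^2}=\frac{\pi}{2(x+y)^3},\quad \int_\R\Big(\frac{\eta^6}{P^2}-\frac{\eta^2}{2P}\Big)d\eta=\frac{\pi xy}{2(x+y)^3}.
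\end{equation*}
Therefore, for arbitrary selfadjoint $v$ and $\beta$,
\begin{equation}\label{eq:square}
 \int_\R\eta^2\Big(\big\|P^{-1}(v+\eta^2\beta)\big\|_2^2-\tfrac12\scal{P^{-1}\beta}{\beta}\Big)d\eta=\frac\pi2\Big\|\big(xy(x+y)^3\big)^{-\frac12}(v+xy\beta)\Big\|_2^2 .
\end{equation}
Set $\hat X=a^{1/2}X'a^{1/2}$. Differentiating $X^{-1}a^{-1}X^{-1}=V$ gives $v+xy\beta=-xy(x+y)\hat X$. Thus, the right-hand side of~(\ref{eq:square}) is $\frac\pi2\langle(x^{-1}+y^{-1})^{-1}\hat X|\hat X\rangle$. As $z^{-1}=a^{1/2}Xa^{1/2}$, this is $\frac\pi2B_j(X)$.
\end{proof}

\subsection{The Polyakov formula}
Set $f_j(\xi)=\xi_j^2Q_j(G)$ and $f_j^0(\xi)=\xi_j^2Q_j(p(\xi)^{-1})$. The function $f_j^0$ is homogeneous of degree $-2$. As $G-p^{-1}=-G\nu p^{-1}$, we have $f_j-f_j^0=O(|\xi|^{-4})$. Thus, we may define
\begin{equation}\label{eq:F}
 F(\nu)=\sum_{j=1,2}\int_{\R^2}\big(f_j-\car_{|\xi|>1}f_j^0\big)d\xi,\qquad\nu\in\sW^+ .
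\end{equation}
This is a $C^\infty$-function on $\sW^+$. By dominated convergence it is also continuous for the norm $\|\nu\|+\|\nu\|_{1,2}$. We further set
\begin{equation*}
 \chi=-\frac\pi2\sum_{j=1,2}B_j\big((a_1\#a_2)^{-1}\big),\qquad \sF(\nu)=F(\nu)-\chi\log\tau[\nu],\qquad K_0(\nu)=K(\nu)-\frac{\chi}{\tau[\nu]} .
\end{equation*}

\begin{theorem}[Polyakov Formula]\label{thm:Polyakov}
The functional $\sF$ has the following properties.
\begin{enumerate}
 \item It is invariant under scalings of $\nu$, and its differential is $\dot\nu\mapsto\tau[\dot\nu K_0(\nu)]$. Moreover, $\tau[\nu K(\nu)]=\chi$ for all $\nu$.
 \item On the densities of any given volume, $\log\det\Delta_\nu+\sF(\nu)$ is constant.
 \item We have $\chi\leq0$. Equality holds if and only if $\nu$ is a scalar multiple of $\tilde\nu(g)$ for one, and hence for every, pair $(g,\nu)$ in the class.
\end{enumerate}
\end{theorem}
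\begin{proof}
As $\dot G=-G\dot\nu G$ and $E_j$ is symmetric, (\ref{eq:K}) shows that the differential of $F$ is $\dot\nu\mapsto\tau[\dot\nu K(\nu)]$. Together with~(\ref{eq:vardet}) this gives (2). Rescaling $\xi$ yields
\begin{equation*}
 F(c\nu)=F(\nu)-\tfrac12\log c\int_{\bS^1}(f_1^0+f_2^0),\qquad c>0 .
\end{equation*}
By homogeneity $\frac12\int_{\bS^1}f_1^0=\int_\R f_1^0(\eta,1)d\eta$, and likewise for $f_2^0$. Lemma~\ref{lem:square} then shows that $F(c\nu)=F(\nu)+\chi\log c$, which gives (1). Finally, $\chi\leq0$, with equality if and only if $a_1\#a_2=\nu^{1/2}\tilde\nu(g)^{-1}\nu^{1/2}$ is a scalar.
\end{proof}

\section{A Priori Estimates}\label{sec:estimates}
In this section, we prove that $\sF$ is coercive and we bound its almost critical points. Throughout, $\nu\in\cA^+$. Unless a subscript indicates otherwise, the positive constants $c$ and $C$ depend only on $a_1$, $a_2$ and $\theta$.

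\subsection{Spectral levels}
For $r>0$ and $\omega\in\bS^1$ we set $q=p(\omega)$ and
\begin{align*}
 T_r&=(1+r^{-2}\nu)^{-1}, & S_r&=T_r-\car_{r>1},\\
 \Phi&=(q+r^{-2}\nu)^{-1}=r^2G(r\omega), & Y&=\Phi-\Phi_0,\qquad \Phi_0:=\car_{r>1}\,q^{-1}.
\end{align*}
All these elements have operator norm at most $C$. For fixed $\nu$, the elements $S_r$ and $Y$ are $O(\min(r^2,r^{-2}))$ in $\cA$, so the integrals below converge. As $r\partial_rT_r=2T_r(1-T_r)$, we have
\begin{equation}\label{eq:half}
 \int_0^\infty\tau\big[T_r(1-T_r)\big]\dr=\frac12 .
\end{equation}

\begin{lemma}\label{lem:compare}
For $1\leq s\leq\infty$ and $j=1,2$, we have
\begin{equation*}
 \|Y\|_s\leq C\|S_r\|_s,\quad \|\partial_jY\|_s\leq C\big(\|\partial_jS_r\|_s+\|S_r\|_s\big),\quad \|Y\|_{2,2}\leq C\big(\|S_r\|_{2,2}+\|S_r\|_{1,4}^2\big).
\end{equation*}
The same inequalities hold with $Y$ and $S_r$ interchanged.
\end{lemma}
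\begin{proof}
Set $b=1$ if $r\leq1$ and $b=q^{-1}$ if $r>1$. As $\Phi^{-1}-T_r^{-1}=q-1$, the element $J=\Phi T_r^{-1}$ satisfies
\begin{equation*}
 J=b+Y(1-q),\qquad J^{-1}=b^{-1}+S_r(q-1),\qquad Y=JS_rb .
\end{equation*}
In particular, $\|J^{\pm1}\|\leq C$. We differentiate $Y=(b^{-1}+S_r(q-1))^{-1}S_rb$ at most twice. Each resulting term contains $S_r$ or one of its derivatives, and the factors other than derivatives of $S_r$ are bounded. H\"older's inequality then gives the claim. For the converse we use $S_r=(b+Y(1-q))^{-1}Yb^{-1}$.
\end{proof}

\subsection{Coercivity}
For $\{j,k\}=\{1,2\}$ we set $X_{j,r}=\big(a_j\#(a_k+r^{-2}\nu)\big)^{-1}$. The monotonicity of the geometric mean gives
\begin{equation}\label{eq:XT}
 cT_r^{\frac12}\leq X_{j,r}\leq CT_r^{\frac12}.
\end{equation}

\begin{lemma}\label{lem:stable}
Let $0<\delta\leq1/18$.
\begin{enumerate}
 \item If $x\in\cA$ satisfies $0\leq x\leq1$ and $\tau[x]\leq\delta$, then $\tau[x]\leq36\delta\|\nabla x\|_2^2+2\tau[x(1-x)]$.
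 \item There is $C_\delta>0$ such that, whenever $\tau[T_r]\leq1-\delta$, we have
 \begin{equation*}
 \tau[T_r]\leq36\delta\|\nabla T_r\|_2^2+C_\delta\Big(\tau[T_r(1-T_r)]+\sum_j\|\partial_jX_{j,r}\|_2^2\Big).
 \end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
The Fourier coefficients of $x$ are bounded by $\tau[x]$. Thus, $\|x\|_2^2\leq9N^2\delta\tau[x]+N^{-2}\|\nabla x\|_2^2$ for all real $N\geq1$. We take $18N^2\delta=1$ and use $\tau[x]=\|x\|_2^2+\tau[x(1-x)]$ to get (1).

Suppose that (2) fails. In view of (1), there is a sequence of pairs $(\nu,r)$ along which
\begin{equation*}
 \delta\leq\tau[T_r]\leq1-\delta,\quad 36\delta\|\nabla T_r\|_2^2\leq1,\quad \tau[T_r(1-T_r)]\to0,\quad \|\partial_jX_{j,r}\|_2\to0 .
\end{equation*}
After passing to a subsequence, $T_r$ converges in $L_2$ to a projection $e\in L_\infty$ with $\delta\leq\tau[e]\leq1-\delta$, and $X_{j,r}$ converges weakly to some $X_j$. As $(T_r^{1/2}-T_r)^2\leq T_r(1-T_r)$, we also have $T_r^{1/2}\to e$ in $L_2$. Thus, $ce\leq X_j\leq Ce$ by~(\ref{eq:XT}), and so $e$ is the support projection of both $X_1$ and $X_2$. As $\partial_jX_j=0$, the element $X_j$ is invariant under translations in the $j$-th direction, and so is its support. Hence $e$ is invariant under all translations. It is therefore a scalar, which contradicts $0<\tau[e]<1$.
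\end{proof}

We introduce the quantities
\begin{equation*}
 I_1=\int_0^\infty\|S_r\|_{1,2}^2\dr,\qquad I_2=\int_0^\infty\|S_r\|_{2,2}^2\dr,\qquad I_*=\int_0^\infty\|S_r\|_{1,4}^2\dr .
\end{equation*}

\begin{proposition}[Coercivity]\label{prop:coercive}
There is $\delta\in(0,1/18]$ such that $I_1\leq C(\sF(\nu)+C)$ for every density satisfying
\begin{equation}\label{eq:norm}
 \tau\big[\nu(1+\nu)^{-1}\big]=\delta .
\end{equation}
In particular, $\sF$ is bounded from below.
\end{proposition}
\begin{proof}
In polar coordinates the $j$-th integrand of~(\ref{eq:F}), taken against $d\omega\,dr/r$, is $\omega_j^2$ times
\begin{equation}\label{eq:levelwise}
 Q_j(\Phi)-Q_j(\Phi_0)=Q_j(Y)-\tau[YE_j(\Phi_0)]\geq c\|\partial_jS_r\|_2^2-C\|S_r\|_1 .
\end{equation}
Here we used Lemma~\ref{lem:compare} and $\|S_r\|_2^2\leq\|S_r\|_1$. Let $\Sigma_j$ be the strip $|\xi_k|\leq1$, where $k\neq j$. Write $F=F_{\rm in}+F_{\rm out}$ by splitting the $j$-th integral in~(\ref{eq:F}) along $\Sigma_j$ and its complement. If $r\geq2$ and $\omega$ lies in the non-empty open set $\Omega=\{|\omega_1|,|\omega_2|>1/2\}$, then $r\omega$ lies outside both strips. Therefore, (\ref{eq:levelwise}) provides constants $c_1$ and $C_1$, independent of $\delta$, such that
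\begin{align}
 F(\nu)&\geq c_1\int_0^\infty\|\nabla S_r\|_2^2\dr-C_1\int_0^\infty\|S_r\|_1\dr,\label{eq:Fall}\\
 F_{\rm out}(\nu)&\geq c_1\int_2^\infty\|\nabla S_r\|_2^2\dr-C_1\int_1^\infty\|S_r\|_1\dr .\label{eq:Fout}
\end{align}
We fix $\delta\leq1/18$ such that $72\delta C_1\leq c_1$, and we assume~(\ref{eq:norm}). That is, $\tau[1-T_1]=\delta$.

For $r>1$ the first part of Lemma~\ref{lem:stable} applies to $x=-S_r$. By~(\ref{eq:half}) and~(\ref{eq:Fout}) we get $F_{\rm out}\geq-C$. On $\Sigma_j$ both $f_j$ and $\car_{|\xi|>1}f_j^0$ are integrable. Applying Lemma~\ref{lem:square} on the lines $\xi_k=\pm r$, after the substitution $\xi_j=r\eta$, gives
\begin{equation}\label{eq:strip}
 \int_{\Sigma_j}f_j\,d\xi=\pi\int_0^1B_j(X_{j,r})\dr\geq c\int_0^1\|\partial_jX_{j,r}\|_2^2\dr .
\end{equation}
The inequality holds because $\|X_{j,r}\|\leq C$. It follows that
\begin{equation*}
 \sum_j\int_0^1\|\partial_jX_{j,r}\|_2^2\dr\leq C\big(F(\nu)+C\big).
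\end{equation*}
For $r\leq1$ the second part of Lemma~\ref{lem:stable} applies. Combining the two ranges of $r$ and using~(\ref{eq:half}), we obtain
\begin{equation*}
 \int_0^\infty\|S_r\|_1\dr\leq36\delta\int_0^\infty\|\nabla S_r\|_2^2\dr+C\big(F(\nu)+C\big).
\end{equation*}
Together with~(\ref{eq:Fall}) and the choice of $\delta$, this bounds both integrals, and hence $I_1$, by $C(F(\nu)+C)$. As $\tau[\nu]\geq\delta$ and $\chi\leq0$, we have $F(\nu)\leq\sF(\nu)+C$. The last assertion holds because every density has a multiple satisfying~(\ref{eq:norm}).
\end{proof}

\subsection{Second order estimates}
Let $A_k=\int_0^\infty e^{-s\nu}\partial_k(\nu)e^{-s\nu}ds$ be the selfadjoint solution of
\begin{equation*}
 \partial_k\nu=\nu A_k+A_k\nu .
\end{equation*}
Up to a factor $2$, this is the symmetric logarithmic derivative of quantum statistics. We set $\|A\|_4=\|A_1\|_4+\|A_2\|_4$ and
\begin{equation*}
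 D=\partial_1A_1+\partial_2A_2,\qquad \Xi=\nu D+D\nu,\qquad N=\sum_k\big(A_k\partial_k\nu+\partial_k(\nu)A_k\big).
\end{equation*}
These elements of $L_2$ make sense for all $\nu\in\sW^+$ and depend continuously on $\nu$. They satisfy
\begin{equation}\label{eq:Xi}
 -\Delta\nu=\Xi+N .
\end{equation}
The point of the variation $\dot\nu=\Xi$ is that it moves all the levels by the heat equation, up to errors that do not involve $\|\nu\|$ or $\|\nu^{-1}\|$. To state this, we set
\begin{equation*}
 \cL_\Phi(y)=r^{-2}\Phi(\nu y+y\nu)\Phi=(1-\Phi q)y\Phi+\Phi y(1-q\Phi).
\end{equation*}

\begin{lemma}\label{lem:heatlevels}
Set $\Theta=I_*(1+I_*)$.
\begin{enumerate}
 \item We have $\cL_\Phi(D)=\Delta Y+R$, where $\|R\|_2\leq C(1+\|A\|_4)\|S_r\|_{1,4}$.
 \item We have $\|A\|_4^2\leq CI_*$ and $\|D\|_2^2\leq C(I_2+\Theta)$. Moreover, for every $\omega$,
 \begin{equation*}
 \int_0^\infty\big(\|R\|_2^2+\|S_r\|_{1,4}^4\big)\dr\leq C\Theta .
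 \end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\partial_k\Phi=-\Phi\partial_k(q)\Phi-\cL_\Phi(A_k)$ and $\partial_k\Phi_0=-\Phi_0\partial_k(q)\Phi_0$. Thus,
\begin{equation}\label{eq:LA}
 \cL_\Phi(A_k)=-\partial_kY-Y\partial_k(q)\Phi-\Phi_0\partial_k(q)Y .
\end{equation}
We apply $\partial_k$ and sum over $k$. The last two terms contribute $O(\|Y\|_{1,2})$ in $L_2$. On the left-hand side we get $\cL_\Phi(D)$ plus the following terms and their adjoints:
\begin{equation*}
 -\partial_k(\Phi q)A_k\Phi+(1-\Phi q)A_k\partial_k\Phi=-\partial_k(Yq)A_k\Phi+(1-\Phi q)A_k\partial_kY-YqA_k\partial_k\Phi_0 .
\end{equation*}
Here we used that $\Phi_0q$ is a scalar and that $1-\Phi q=-Yq$ when $\Phi_0\neq0$. These terms are $O(\|A\|_4\|Y\|_{1,4})$ in $L_2$. By Lemma~\ref{lem:compare} this proves (1).

The same computation applies with $q$ replaced by $1$. Setting $\cL_r(y)=(1-T_r)yT_r+T_ry(1-T_r)$, we get
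\begin{equation}\label{eq:LT}
 \cL_r(A_k)=-\partial_kS_r,\qquad \|\cL_r(D)-\Delta S_r\|_2\leq C(1+\|A\|_4)\|S_r\|_{1,4}.
\end{equation}
We claim that
\begin{equation}\label{eq:reproduce}
 \|y\|_s^2\leq C\int_0^\infty\|\cL_r(y)\|_s^2\dr\qquad\text{for } s=2,4 .
\end{equation}
Indeed, $2\cL_r(y)=y-\sigma_ry\sigma_r$ with $\sigma_r=1-2T_r$, and $\|\sigma_r\|<1$. Let $\psi\geq0$ be a non-zero continuous function supported in $[1/3,2/3]$. By scaling, $\int\psi(T_r)dr/r$ is a positive scalar independent of $\nu$, which we may take to be $1$. Then
\begin{equation*}
 y=2\sum_{m\geq0}\int_0^\infty\psi(T_r)\sigma_r^m\,\cL_r(y)\sigma_r^m\dr,\qquad \int_0^\infty\big(\psi(T_r)\sigma_r^m\big)^2\dr\leq C9^{-m}.
\end{equation*}
The operator Cauchy-Schwarz inequality $|\int b_rx_r|^2\leq\|\int b_rb_r^*\|\int|x_r|^2$ and the triangle inequality in $L_{s/2}$ show that the $m$-th term has $L_s$-norm at most $C3^{-m}(\int\|\cL_r(y)\|_s^2dr/r)^{1/2}$. This gives~(\ref{eq:reproduce}).

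From~(\ref{eq:LT}) and~(\ref{eq:reproduce}) we get $\|A\|_4^2\leq CI_*$, and then $\|D\|_2^2\leq C(I_2+\Theta)$. By~(\ref{eq:LT}) we also have $\|S_r\|_{1,4}\leq C(1+\|A\|_4)$ for all $r$. Together with (1) this yields the last inequality.
\end{proof}

\begin{proposition}[Second Order Estimates]\label{prop:second}
There are $M_0>1$ and, for each $M>1$, a constant $C_M$ with the following properties. Let $\nu\in\cA^+$ satisfy $\sF(\nu)\leq\sF(1)+1$.
\begin{enumerate}
 \item If $\tau[\Xi K_0(\nu)]\geq-1$, then $\|\nu\|\|\nu^{-1}\|\leq M_0$.
 \item If $1\leq\nu\leq M$ and $\tau[(\Delta\nu)K_0(\nu)]\leq1$, then $\|\nu\|_{2,2}\leq C_M$.
\end{enumerate}
\end{proposition}
\begin{proof}
The two traces in the statement are invariant under scalings of $\nu$. We rescale $\nu$ so that~(\ref{eq:norm}) holds. Then $I_1\leq C$ by Proposition~\ref{prop:coercive}. Applying Lemma~\ref{lem:Lady} to $S_r$ and $\partial_kS_r$, and then the Cauchy-Schwarz inequality in $r$, we see that, for every $\epsilon>0$,
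\begin{equation}\label{eq:small}
 I_*\leq\epsilon I_2^{\frac12}+C_\epsilon,\qquad \Theta\leq\epsilon I_2+C_\epsilon .
\end{equation}
In polar coordinates~(\ref{eq:K}) gives
\begin{equation*}
 \tau[\Xi K(\nu)]=\sum_j\iint\omega_j^2\Big(\tau[\Delta(Y)E_j(Y)]+\tau[RE_j(Y)]+\tau[\cL_\Phi(D)E_j(\Phi_0)]\Big)d\omega\dr .
\end{equation*}
We estimate the three terms in turn. By Lemmas~\ref{lem:compare} and~\ref{lem:heatlevels}, for every $\omega$ we have
\begin{equation*}
 \int_0^\infty\|Y\|_{1,2}^2\dr\leq C,\qquad cI_2-C\Theta\leq\int_0^\infty\|Y\|_{2,2}^2\dr\leq C(I_2+\Theta).
\end{equation*}

Two integrations by parts give
\begin{equation*}
 \tau[\Delta(Y)E_j(Y)]\leq-2\sum_k\tau\big[(a_j\partial_k\partial_jY)^2\big]+C\|Y\|_{2,2}\|Y\|_{1,2}.
\end{equation*}
We keep the negative part only for $\omega\in\Omega$, where both weights $\omega_j^2$ exceed $1/4$. Thus, the first term contributes at most $-cI_2+C(1+\Theta)+C(I_2+\Theta)^{1/2}$. The second term contributes at most $C\Theta^{1/2}(I_2+\Theta)^{1/2}$.

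The third term vanishes for $r\leq1$. For $r>1$ we have $\cL_\Phi(D)=-YqD\Phi-\Phi DqY$, and so it is bounded by $C\|D\|_2\|S_r\|_2$. In that range $r\partial_rS_r=-2S_r-2S_r^2$. Hence $r\partial_r\|S_r\|_2\leq-2\|S_r\|_2+2\|S_r\|_4^2$, and integration gives
\begin{equation*}
 \int_1^\infty\|S_r\|_2\dr\leq\frac12+CI_1\leq C .
\end{equation*}
Thus, the third term contributes at most $C(I_2+\Theta)^{1/2}$. Adding up and using~(\ref{eq:small}), we arrive at
\begin{equation}\label{eq:key}
 \tau[\Xi K(\nu)]\leq-cI_2+C .
\end{equation}

We now prove (1). As $\chi\leq0$ and $\tau[\Xi]=-4\sum\tau[A_k\nu A_k]\leq0$, we have $\tau[\Xi K_0]\leq\tau[\Xi K]$. Thus, $I_2\leq C$ by~(\ref{eq:key}). On the other hand, $\|S_r\|\geq1/2$ whenever $1<r^2\leq\|\nu\|$ or $\|\nu^{-1}\|^{-1}\leq r^2\leq1$. As $\|S_r\|\leq C\|S_r\|_{2,2}$, we get $\log(\|\nu\|\|\nu^{-1}\|)\leq CI_2\leq C$.

In (2) the rescaling factor and its inverse are bounded in terms of $M$, and so $\|\nu^{\pm1}\|\leq C_M$. Hence $\|N\|_2+\|\nabla\nu\|_4^2\leq C_M\|A\|_4^2\leq C_MI_*$. By~(\ref{eq:K}), (\ref{eq:Xi}), (\ref{eq:small}) and Lemma~\ref{lem:heatlevels},
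\begin{equation}\label{eq:nu22}
 \|K(\nu)\|_2+\|\nu\|_{2,2}\leq C_M\big(1+\|D\|_2+I_*\big)\leq C_M\big(1+I_2^{\frac12}\big).
\end{equation}
As $\tau[\Delta\nu]=0$, the hypothesis together with~(\ref{eq:Xi}) and~(\ref{eq:key}) gives
\begin{equation*}
 -1\leq\tau[\Xi K]+\tau[NK]\leq-cI_2+C+C_M\big(\epsilon I_2^{\frac12}+C_\epsilon\big)\big(1+I_2^{\frac12}\big).
\end{equation*}
Choosing $\epsilon$ small in terms of $M$ bounds $I_2$. Then~(\ref{eq:nu22}) bounds $\|\nu\|_{2,2}$.
\end{proof}

\section{The Uniformization Theorem}\label{sec:main}
In this section, we prove the main result. We shall first minimize $\sF$ under the constraint $1\leq\nu\leq M$. The next lemma serves to remove that constraint.

\begin{lemma}\label{lem:obstacle}
Suppose that $\nu$ minimizes $\sF$ on $\{\nu'\in\sW^+;\ 1\leq\nu'\leq M\}$. Then $\tau[\Xi K_0(\nu)]\geq0$.
\end{lemma}
\begin{proof}
The constraint is convex, so $\tau[K_0(\nu)(\nu'-\nu)]\geq0$ for all admissible $\nu'$. By smoothing with $e^{-s\Delta}$ this extends to all $\nu'\in L_\infty$ such that $1\leq\nu'\leq M$. Let $K_\pm\in L_2$ be the positive and negative parts of $K_0(\nu)$. We take $\nu'$ equal to $1$ on the support of $K_+$ and to $M$ on its complement. This gives $\tau[K_+(\nu-1)]+\tau[K_-(M-\nu)]\leq0$, and so
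\begin{equation*}
 \nu K_+=K_+,\qquad \nu K_-=MK_-,\qquad \tau[\Xi K_0(\nu)]=2\tau[K_+D]-2M\tau[K_-D].
\end{equation*}
As $\tau[K_-e^{-s\Delta}\nu]\leq M\tau[K_-]=\tau[K_-\nu]$, we have $\tau[K_-\Delta\nu]\geq0$. By~(\ref{eq:Xi}) this means that
\begin{equation*}
 0\geq\tau[K_-\Xi]+\tau[K_-N]=2M\tau[K_-D]+2\sum_k\tau\big[K_-A_k(\nu+M)A_k\big].
\end{equation*}
Thus, $\tau[K_-D]\leq0$. Replacing $\nu$ by $\nu^{-1}$ changes $A_k$ into $-A_k$. As $\nu^{-1}\leq1$ and $\nu^{-1}K_+=K_+$, the same argument gives $\tau[K_+D]\geq0$.
\end{proof}

\begin{lemma}[Regularity]\label{lem:regular}
If $\nu\in\sW^+$ and $K_0(\nu)=0$, then $\nu\in\cA^+$.
\end{lemma}
\begin{proof}
We work with selfadjoint elements. By~(\ref{eq:K}) the differential of $K_0$ at $\nu$ has the form
\begin{equation*}
 dK_0(w)=-2\sum_j\int\xi_j^2\,\partial_j\big(H_j\partial_j(w)H_j\big)d\xi+\rho(w),\qquad H_j:=Ga_jG,
\end{equation*}
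where $\|\rho(w)\|_2\leq C(\|w\|+\|w\|_{1,4})$. In this proof the constants may depend on $\nu$. The elements $H_j$ are positive and invertible, and are $O((1+|\xi|)^{-4})$ in $W_2^2$. Integrating by parts twice gives
\begin{equation*}
 \tau\big[dK_0(w)(1+\Delta)w\big]\geq c\|w\|_{2,2}^2-C\big(\|w\|+\|w\|_{1,4}\big)\|w\|_{2,2}.
\end{equation*}
By compactness of the Sobolev inclusions, $\|w\|+\|w\|_{1,4}\leq\epsilon\|w\|_{2,2}+C_\epsilon\|w\|_2$. Therefore, for $\kappa$ large the bilinear form $\tau[(dK_0+\kappa)(w)(1+\Delta)v]$ is coercive on $W_2^2$. By the Lax-Milgram theorem $dK_0+\kappa$ is an isomorphism from $W_2^2$ onto $L_2$.

We now let the coefficients $a=(a_1,a_2)$ vary in $(\sW^+)^2$, keeping the number $\chi$ fixed. By the implicit function theorem, for $(a',y)$ near $(a,\kappa\nu)$ in $(\sW^+)^2\times L_2$, the equation $K_0(a';\nu')+\kappa\nu'=y$ has a unique solution $\nu'=\Psi(a',y)$ near $\nu$ in $W_2^2$, and $\Psi$ is $C^\infty$. As $K_0(\alpha_sa;\alpha_s\nu)=0$, for small $s$ we have
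\begin{equation*}
 \alpha_s\nu=\Psi(\alpha_sa,\kappa\,\alpha_s\nu).
\end{equation*}
If $\nu\in W_2^m$, then the right-hand side is a $C^m$-function of $s$ with values in $W_2^2$, and so $\nu\in W_2^{m+2}$. By induction $\nu$ is smooth.
\end{proof}

\begin{theorem}[Uniformization Theorem]\label{thm:main}
Let $\theta$ be irrational. Let $g=\diag(g_1,g_2)$ be any diagonal Riemannian metric on $\T^2_\theta$ and let $\nu$ be any smooth density.
\begin{enumerate}
 \item Among the smooth pairs $(g',\nu')$ that are conformal to $(g,\nu)$ and have the same volume, there is one that maximizes $\det\Delta_{g',\nu'}$.
 \item Every such maximizer has constant scalar curvature $\chi/\tau[\nu]$. This constant is zero if $\nu$ is a multiple of $\tilde\nu(g)$, and it is negative otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
For $M>1$ let $m_M$ be the infimum of $\sF$ on $\{\nu'\in\sW^+;\ 1\leq\nu'\leq M\}$. By smoothing, it is also the infimum over the smooth elements of that set. It is finite by Proposition~\ref{prop:coercive}.

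We first show that $m_M$ is attained. To this end we improve a minimizing sequence by the heat flow, in the spirit of~\cite{MMS}. Let $\nu_0\in\cA^+$ satisfy $1\leq\nu_0\leq M$ and $\sF(\nu_0)\leq\sF(1)$, and set $\nu_s=e^{-s\Delta}\nu_0$. Then $1\leq\nu_s\leq M$ and
\begin{equation*}
 \frac{d}{ds}\sF(\nu_s)=-\tau\big[(\Delta\nu_s)K_0(\nu_s)\big].
\end{equation*}
As $\sF$ is bounded from below, there is a first time $s\geq0$ at which this derivative is $\geq-1$. At that time $\sF(\nu_s)\leq\sF(\nu_0)$, and the second part of Proposition~\ref{prop:second} gives $\|\nu_s\|_{2,2}\leq C_M$. Thus, there is a minimizing sequence which is bounded in $W_2^2$. A subsequence converges in $C(\T^2_\theta)\cap W_2^1$ to some $\nu^{(M)}\in\sW^+$. We have $1\leq\nu^{(M)}\leq M$ and $\sF(\nu^{(M)})=m_M\leq\sF(1)$.

By Lemma~\ref{lem:obstacle} and continuity, every smooth density that is close enough to $\nu^{(M)}$ in $W_2^2$ satisfies the hypotheses of the first part of Proposition~\ref{prop:second}. Hence $\|\nu^{(M)}\|\|(\nu^{(M)})^{-1}\|\leq M_0$. A multiple of $\nu^{(M)}$ then lies between $1$ and $M_0$, and so $m_M\geq m_{M_0}$ for all $M$. As $\sF$ is scale invariant, this shows that $\nu^{(M_0)}$ minimizes $\sF$ on the whole open set $\sW^+$. In particular, $K_0(\nu^{(M_0)})=0$, and so $\nu^{(M_0)}$ is smooth by Lemma~\ref{lem:regular}.

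By Theorem~\ref{thm:Polyakov} the multiple of $\nu^{(M_0)}$ with the prescribed volume maximizes the determinant. Conversely, any maximizer $\nu'$ minimizes $\sF$ on $\cA^+$, and hence satisfies $K_0(\nu')=0$. The sign of $\chi$ is given by Theorem~\ref{thm:Polyakov}.
\end{proof}

Taking $\nu=\tilde\nu(g)$ gives a statement about metrics alone.

\begin{corollary}
For every diagonal Riemannian metric $g$ there is an invertible $w\in\cA$ such that the metric $wgw^*$, equipped with its spectral Riemannian density, has zero scalar curvature.
\end{corollary}

\begin{remark}
The proofs remain valid if $\partial_1,\partial_2$ are replaced by any basis of their real linear span; the integrals in $\xi$ only acquire a constant Jacobian. Thus, Theorem~\ref{thm:main} covers all metrics that are diagonal in some translation-invariant frame. This includes all the conformal classes of~\cite{CM}.
\end{remark}

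\section{Non-Uniqueness and Non-Diagonal Metrics}\label{sec:examples}
In this section, we show that uniqueness fails in Theorem~\ref{thm:main}, and that its first part fails for general metrics. Both examples exist for every irrational $\theta$.

\subsection{Non-uniqueness}
The conformal class in the next theorem comes from the ordinary torus. Nevertheless, its classical flat metric is not extremal.

\begin{theorem}\label{thm:nonunique}
There is a diagonal conformal class with $\chi=0$ which contains, for each volume, a circle of distinct maximizers of the determinant, as well as a pair of zero scalar curvature with strictly smaller determinant.
\end{theorem}
\begin{proof}
Given $\epsilon>0$ and $m\geq1$, set $w=U_1^mU_2^m$, $b=w+w^*$, $a_1=e^{\epsilon b}$ and $a_2=e^{-\epsilon b}$. We have $\partial_1b=\partial_2b=:b'$ and $\|b'\|_2^2=2m^2$. The translations $\alpha_{(s,-s)}$ preserve this conformal class. Their fixed points in $\cA$ form the commutative algebra $\cA_0$ of smooth functions of $U_1U_2$. We shall choose $\epsilon$ and $m$ so that no maximizer lies in $\cA_0$.

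This will suffice. Indeed, the orbit of a maximizer is then a circle. Moreover, $\cA_0$ with its derivations is isomorphic to the algebra of smooth functions of $x_1+x_2$ on the ordinary torus. The classical uniformization theorem, with its uniqueness statement, thus provides a density in $\cA_0$ such that $K=0$.

As $a_1\#a_2=1$, Lemma~\ref{lem:square} gives $\int f_j^0d\xi_j=0$ for $\xi_k\neq0$. Hence, as in~(\ref{eq:strip}),
\begin{equation}\label{eq:Ftilde}
 \tilde F(\nu):=F(\nu)+\sum_j\int_{\Sigma_j}\car_{|\xi|>1}f_j^0\,d\xi=\pi\sum_j\int_0^\infty B_j(X_{j,r})\dr .
\end{equation}
The functionals $\tilde F$ and $\sF$ differ by a constant. If $\nu=e^h\in\cA_0$, then $X_{j,r}=(1+r^{-2}a_j\nu)^{-1/2}$ and the integral in $r$ is elementary. With $h'=\partial_1h=\partial_2h$ we get
\begin{equation}\label{eq:commutative}
 \tilde F(e^h)=\frac\pi{12}\tau\big[a_1(h'+\epsilon b')^2+a_2(h'-\epsilon b')^2\big]\geq\frac\pi6e^{-2\epsilon}\epsilon^2\|b'\|_2^2 .
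\end{equation}

Next, fix a projection $e\in\cA$ other than $0$ and $1$ (see~\cite{Ri}), and set $\nu=e+\ell(1-e)$ with $\ell>1$. We substitute $\partial_jG=-G\partial_j(p+\nu)G$ in the definition of $\tilde F$. This exhibits $\tilde F(\nu)$ as a bounded quadratic form in the first derivatives of $a_1,a_2,\nu$, whose coefficients depend smoothly on $(a_1,a_2)$ for the operator norm. At the cost of an error $O(\epsilon^3m^2+m)$, we may freeze the coefficients at $a_1=a_2=1$ and replace the derivatives of $a_1,a_2,\nu$ by $\epsilon b',-\epsilon b',0$. The resulting expression is computed by~(\ref{eq:square}) with $z=T_r^{-1/2}$ and $\beta=-v=\pm\epsilon b'$. We find
\begin{equation*}
 \tilde F(\nu)=2\pi\epsilon^2\scal{\Pi b'}{b'}+O(\epsilon^3m^2+m),\qquad \Pi:=\int_0^\infty\frac{x^2y^2(1-xy)^2}{(x+y)^3}\dr,
\end{equation*}
where $x$ and $y$ now denote left and right multiplication by $T_r^{1/2}$.

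The operator $\Pi$ is a scalar on each of the four corners determined by $e$. We compute it by using $dr/r=dy/(y(1-y^2))$. On the diagonal corners $x=y$, and its value is $\frac18\int_0^1(1-y^2)dy=\frac1{12}$. On the off-diagonal corners we may assume by symmetry that $y\leq x\leq1$. Then $x\to1$ for fixed $y$ as $\ell\to\infty$, and by dominated convergence the value tends to
\begin{equation*}
 \int_0^1\frac{y(1-y)}{(1+y)^4}dy=\frac1{24}.
\end{equation*}
We fix $\ell$ so that this value is at most $1/16$. Then
\begin{equation}\label{eq:competitor}
 \tilde F(\nu)\leq\frac\pi6\epsilon^2\|b'\|_2^2-\frac\pi{24}\epsilon^2\big\|[e,b']\big\|_2^2+O(\epsilon^3m^2+m).
\end{equation}

Conjugation by $w$ is the translation $\alpha_{(s,-s)}$ with $s=2\pi m\theta$. As $\cA_0$ has no non-trivial projections, there is $s_0$ such that $d:=\|e-\alpha_{(s_0,-s_0)}e\|_2>0$. We let $m\to\infty$ along a sequence such that $2\pi m\theta\to s_0$ modulo $2\pi$. Then $\|[e,w]\|_2=\|[e,w^*]\|_2\to d$. The inner product of these two commutators tends to $0$ by the Riemann-Lebesgue lemma. Thus, $\|[e,b']\|_2^2=(2d^2+o(1))m^2$. For $\epsilon$ small and then $m$ large, the right-hand side of~(\ref{eq:competitor}) is less than that of~(\ref{eq:commutative}). Hence no minimizer of $\sF$ lies in $\cA_0$.
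\end{proof}

\subsection{Unbounded determinants}
For non-diagonal metrics the linearized curvature operator may lose its positivity at high frequencies. This leads to the following result.

\begin{theorem}\label{thm:unbounded}
There is a Riemannian metric $g$ on $\T^2_\theta$ such that the determinant is unbounded from above on the pairs that are conformal to $(g,\tilde\nu(g))$ and have the same volume.
\end{theorem}
\begin{proof}
Consider first an arbitrary conformal class, and set $G_i=\partial_{\xi_i}G$. The terms of the integrand of~(\ref{eq:Kdef}) that contain second derivatives of $\nu$ add up to $-\frac12\sum(\partial_{\xi_i}\partial_{\xi_j}G)(\delta_i\delta_j\nu)G$. Integrating by parts in $\xi$ gives
\begin{equation*}
 K(\nu)=\frac12\sum_{i,j}\int G_i(\delta_i\delta_j\nu)G_j\,d\xi+O\big(1+\|\nabla\nu\|_\infty^2\big).
\end{equation*}
The error is in operator norm, and is uniform as long as $\nu^{\pm1}$ remain bounded. Suppose that $\nu\in\cA^+$ and $b\in\cA$ satisfy
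\begin{equation}\label{eq:gamma}
 \gamma:=\int_{\R^2}\tau[b^*G_1bG_1]d\xi<0 .
\end{equation}
Set $w=bU_1^m+U_1^{-m}b^*$, and let $m\to\infty$ along a sequence such that $\dist(m\theta,\Z)\to0$. For every $x\in\cA$ we have $\|[U_1^m,x]\|\to0$ and $\tau[xU_1^{\pm2m}]\to0$. Hence $\int\tau[wG_1wG_1]d\xi\to2\gamma$. Moreover, $\delta_1^2w=m^2w+O(m)$, while the other derivatives of $w$ of order at most $2$ are $O(m)$. Therefore, uniformly for small $s\geq0$,
\begin{equation*}
 \tau[wK(\nu+sw)]=sm^2\big(\gamma+o(1)\big)+O(s^2m^2+m).
\end{equation*}
By~(\ref{eq:vardet}), for a fixed small $\epsilon>0$ we get $\log\det\Delta_{\nu+\epsilon w}\to+\infty$. The volumes converge to that of $\nu$. Rescaling a density by $c$ adds $-\zeta(0)\log c$ to $\log\det$, and $\zeta(0)$ is constant on the class by the last formula in the proof of Proposition~\ref{prop:heat}. Thus, the determinant is unbounded at fixed volume. It remains to realize~(\ref{eq:gamma}).

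We start with matrices. Given $n\geq1$, set $\rho=2^{-1/n}$. For $\xi=|\xi|(\cos\phi,\sin\phi)$ and $0\leq l<2n$, set
\begin{equation*}
 q_l(\xi)=\frac{1-2\rho\cos(2\phi-\pi l/n)+\rho^2}{1-\rho^2}\,|\xi|^2 .
\end{equation*}
These are positive quadratic forms of determinant $1$. Let $u_+$ and $u_-$ be the unit vectors of $\C^{2n}$ with entries $n^{-1/2}$ at the even and at the odd indices, respectively. We take
\begin{equation*}
 p(\xi)=\diag\big(q_l(\xi)\big),\qquad \nu=\eta+u_+u_+^*+u_-u_-^*,\qquad b=u_+u_-^*,
\end{equation*}
with $\eta>0$. For the matrix trace we have $\gamma=\int\partial_{\xi_1}\Gamma_+\,\partial_{\xi_1}\Gamma_-\,d\xi$, where
\begin{equation*}
 \Gamma_\pm:=u_\pm^*Gu_\pm=\frac{\varphi_\pm}{1+\varphi_\pm},\qquad \varphi_\pm:=\frac1n\sum_{(-1)^l=\pm1}\frac1{q_l(\xi)+\eta}.
\end{equation*}
For fixed $n$ we have $|\nabla_\xi\Gamma_\pm|\leq C|\xi|(1+|\xi|^2)^{-2}$ uniformly in $\eta\leq1$, and so we may let $\eta\to0$. The function $|\xi|^2/q_l$ is a Poisson kernel. Averaging its Fourier series over even or odd $l$ shows that, in the limit,
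\begin{equation*}
 \Gamma_\pm=\big(1+s_\pm(\phi)|\xi|^2\big)^{-1},\qquad s_\pm(\phi)=\tfrac13(5\mp4\cos2n\phi).
\end{equation*}
It follows that
\begin{equation*}
 \partial_{\xi_1}\Gamma_+\,\partial_{\xi_1}\Gamma_-=\Gamma_+^2\Gamma_-^2|\xi|^2\Big(-\tfrac{64}9n^2\sin^2(2n\phi)\sin^2\phi+O(n)\Big).
\end{equation*}
As $1/3\leq s_\pm\leq3$, the integral is negative for $n$ large. We fix such an $n$, and then $\eta>0$ so small that $\gamma<0$.

Finally, we embed these matrices into $\cA$. Rieffel's construction~\cite{Ri}, applied to $U_1$ and a suitable power of $U_2$, yields non-zero projections $e\in\cA$ such that $e\leq\car_I(U_1)$ with $I$ an arbitrarily short arc. If the rotates of $I$ by $2\pi l\theta$, $0\leq l<2n$, are disjoint, then the elements $U_2^keU_2^{-l}$, $0\leq k,l<2n$, are matrix units. They span a copy of $M_{2n}(\C)$ on which $\tau$ is a positive multiple of the matrix trace. On the complement of its unit we set $p(\xi)=|\xi|^2$, $\nu=1$ and $b=0$. Then~(\ref{eq:gamma}) holds in $\cA$. The coefficient matrix $a$ of $p(\xi)$ has commuting selfadjoint entries and determinant $1$. Therefore, $g=\nu^{1/2}a^{-1}\nu^{1/2}$ is a Riemannian metric such that $\tilde\nu(g)=\nu$, and it has the required property.
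\end{proof}

\end{document}
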